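\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{The genealogy and the common ancestor\\ of a Bolthausen--Sznitman population\\ with general selection and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint law of the genealogy and the types of a sample from a $\Lambda$-Wright--Fisher population with uniform $\Lambda$. The type space is general, and so are the fitness function and the mutation kernel, provided they are bounded. The tree is exactly the neutral Bolthausen--Sznitman coalescent, however strong selection is. Selection only changes the mutation rates on the branches, by factors that depend on the distance to the present and are obtained from one differential equation. This yields the common ancestor type distribution in closed form, shows that the type on the ancestral line is a Markov process, and extends the variational principle of deterministic mutation-selection theory to a population with genetic drift. Conversely, up to an atom at~$1$, the uniform measures are the only reproduction measures for which the equilibrium genealogy under selection is a $\Lambda$-coalescent.
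\end{abstract}

\section{Introduction}

The object of this paper is a large haploid population that evolves by random reproduction, mutation, and selection. Reproduction is governed by a measure $\Lambda$ on $[0,1]$, so that one individual may replace a macroscopic part of the population. Without selection, the history of a sample is generated in two independent steps: draw a $\Lambda$-coalescent, then run the mutation process along its branches. With selection, the tree depends on the types, and this separation is lost.

The standard substitute is the \emph{ancestral selection graph (ASG)} of Krone and Neuhauser \cite{KN}. It contains the true genealogy, but does not display its law. Even for two types and binary mergers, the available descriptions involve the random path of the type frequency \cite{BES}, expansions for weak selection \cite{DGP,HP}, or comparison with the neutral tree \cite{Gri}. More is known about the single line that remains in the distant past. For two types, the \emph{common ancestor type distribution} was characterised by Fearnhead \cite{Fea}, Taylor \cite{Tay}, and Lenz et al.\ \cite{LKBW} in the Kingman case, and by Baake, Lenz, and Wakolbinger \cite{BLW} in the presence of multiple mergers. The answer is a series whose coefficients solve an infinite linear system. Cordero and M\"ohle \cite{CM} solved this system for several measures $\Lambda$, and found geometric coefficients when $\Lambda$ is uniform.

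In the deterministic theory, by contrast, the ancestral line is understood for any finite number of types. It is a Doob transform of the mutation process, and it solves a variational problem in which fitness is weighed against mutational cost \cite{HRWB,GB,BG}. The survey \cite{BW} brings the two theories together for two types, and leaves the multitype stochastic case to further research.

Here we solve the stochastic problem, for the whole genealogy and a general type space, when $\Lambda$ is uniform. The neutral genealogy is then the \emph{Bolthausen--Sznitman coalescent} \cite{BS}, which arises both from heavy-tailed offspring numbers \cite{Sch03} and in rapidly adapting populations \cite{BDMM,NH,Sch17}. We show that the two-step recipe of the neutral theory remains exact under selection, once the mutation rates are allowed to depend on the depth in the tree. The law of the ancestral line follows, and so does a variational principle in which genetic drift appears as a discount rate. We then prove that no other reproduction measure has a neutral genealogy under selection, apart from the addition of star-shaped mergers.

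The method is a duality whose duality function is the logarithm of a linear form. It has two sources. The first is the representation of the Bolthausen--Sznitman coalescent through Neveu's branching process, which needs no time change \cite{BLG,Seven}. Our equation \eqref{eq:flow} is the log-Laplace equation of a Neveu superprocess (see \cite{FS}) with a type-dependent growth rate. The second is the invariance of Ruelle's cascades under random reweighting \cite{Rue,BS}, familiar from spin glasses; see \cite{AA} for a converse in that setting. The proofs below are direct and use neither theory.

Section~\ref{sec:model} contains the model, the results, and some special cases. The duality is established in Section~\ref{sec:dual} and applied to the ASG in Section~\ref{sec:apply}. Section~\ref{sec:other} treats general reproduction measures.

\section{Model and main results}\label{sec:model}

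Types belong to a standard Borel space $E$. The state of the population is a probability measure $x$ on $E$, and we write $\la f,x\ra:=\int f\,dx$. The dynamics is specified by
\begin{itemize}
\item the \emph{reproduction measure} $\Lambda$, a finite measure on $[0,1]$ whose total mass is the pair coalescence rate,
\item the \emph{mutation kernel} $q(i,dj)$, with $\sup_i q(i,E)<\infty$ and generator $Qf(i):=\int (f(j)-f(i))\,q(i,dj)$,
\item the \emph{fitness function} $V:E\to\mathbb R$, bounded and measurable.
\end{itemize}
For $g(x)=\varphi(m)$, where $m=\la f,x\ra$ with $f$ bounded and $\varphi\in C^2$, the generator of the population process $X$ is
\begin{equation}\label{eq:gen}
\begin{split}
Gg(x)={}&\int_{[0,1]}\frac{\Lambda(dz)}{z^2}\int_E\big[\varphi\big(m+z(f(i)-m)\big)-\varphi(m)\big]\,x(di)\\
&+\varphi'(m)\big[\la Qf+Vf,x\ra-m\la V,x\ra\big].
\end{split}
\end{equation}
An atom at $z=0$ contributes $\frac12\Lambda(\{0\})\varphi''(m)\Var_x(f)$. The model of \cite{BLW} has $E=\{0,1\}$, $V=(\sigma,0)$, $q_{01}=\theta\nu_1$, and $q_{10}=\theta\nu_0$.

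Genealogies are defined through the $\Lambda$-ASG (cf.\ \cite{KN,DK,BLW}). Put $\sigma:=\sup V-\inf V$ and, if $\sigma>0$, $\chi:=(V-\inf V)/\sigma$. A sample of $n$ individuals is taken at time $T$. We call $r=T-t$ the \emph{depth} of time $t$. Start with $n$ lines at depth $0$. When there are $b$ lines, any given $j\ge2$ of them merge at rate
\[
\lambda_{b,j}:=\int_{[0,1]}z^{j-2}(1-z)^{b-j}\Lambda(dz),
\]
and each line splits at rate $\sigma$ into an incoming and a continuing branch. The total merger rate is $\lambda_b:=\sum_{j=2}^b\binom bj\lambda_{b,j}$. The lines present at time $0$ receive independent types with law $x$. Types are then carried forward in time, mutating according to $q$. At a branching, the incoming branch is the parent with probability $\chi(i)$, where $i$ is its type. Otherwise the continuing branch is the parent. This assigns one true ancestral line to each sampled individual.

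\begin{definition}[Typed genealogy]
Let $\Pi_r$ be the partition of the sample according to the true ancestors at depth $r$, and let $I^k_t$ be the type of the ancestor of individual $k$ at time $t$. The \emph{typed genealogy} consists of $\Pi=(\Pi_r)_{0\le r\le T}$ and the paths $(I_t^k)_{0\le t\le T}$, $1\le k\le n$.
\end{definition}

A \emph{weight} is a measurable function $f:E\to(0,\infty)$ with bounded logarithm. For a weight $f$ we set
\[
x^f(di):=\frac{f(i)\,x(di)}{\la f,x\ra},\qquad q^f(i,dj):=\frac{f(j)}{f(i)}\,q(i,dj),
\]
and write $Q^f$ for the generator belonging to $q^f$. For $c\ge0$, let $(u_r)_{r\ge0}$ be the weights that solve
\begin{equation}\label{eq:flow}
\partial_ru_r=Qu_r+Vu_r-c\,u_r\log u_r
\end{equation}
with $u_0=1$; see Lemma~\ref{lem:flow} for existence and uniqueness.

\begin{theorem}[Genealogy]\label{thm:gen}
Let $\Lambda(dz)=c\,dz$ with $c\ge0$. For all $n$, $T$, and $x$, the typed genealogy has the law given by the following construction.
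\begin{enumerate}
\item Let $\Pi$ be the neutral $\Lambda$-coalescent, run up to depth $T$.
\item Give the lines at depth $T$ independent types with law $x^{u_T}$.
\item Carry the types towards the leaves, with independent mutations on distinct branches, using the kernel $q^{u_r}$ at depth $r$.
\end{enumerate}
\end{theorem}

In particular, the law of the tree carries no information about selection, and the types in the sample are those of a neutral model with a time-dependent mutation kernel. Letting $T\to\infty$ gives the line of the common ancestor.

\begin{theorem}[Common ancestor]\label{thm:anc}
Let $\Lambda(dz)=c\,dz$ with $c>0$. There is exactly one weight $u$ with
\begin{equation}\label{eq:u}
Qu+Vu=c\,u\log u .
\end{equation}
\begin{enumerate}
\item[a)] Fix $t_0$ and let $T\to\infty$. With probability tending to one, the $n$ ancestral lines coincide on $[0,t_0]$. The path $(I^1_t)_{t\le t_0}$ converges in total variation to the Markov process with generator $Q^u$ and initial law $x^u$. Thus, given $X_0=x$, the common ancestor type distribution is
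\begin{equation}\label{eq:h}
h(x;di)=\frac{u(i)\,x(di)}{\la u,x\ra}.
\end{equation}
\item[b)] Let $E$ be finite and $Q$ irreducible. Then $X$ has a unique stationary law. There is a unique family $(a_r)_{r\ge0}$ of probability vectors with $-\partial_ra_r=a_rQ^{u_r}$, and $a_r$ converges to the stationary law $a$ of $Q^u$ as $r\to\infty$. In equilibrium, the typed genealogy is obtained by running the neutral coalescent to the depth $\tau$ of its root, drawing the type of the root from $a_\tau$, and applying step 3 of Theorem~\ref{thm:gen}.
\end{enumerate}
\end{theorem}

So $a_0$ is the expected type distribution in equilibrium, and $a$ is the ancestral one. In the Kingman case, the ancestral type is described jointly with a number of virtual lines \cite{Fea} or with the type frequency \cite{Tay}. Here it is Markovian on its own.

The next result identifies the ancestral line as the solution of an optimisation problem. For finite $E$, call a generator $\widetilde Q$ \emph{admissible} if $\tilde q_{ij}=0$ whenever $i\ne j$ and $q_{ij}=0$. Its cost is the relative entropy rate
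\[
J_{\widetilde Q}(i):=\sum_{j\ne i}\Big(\tilde q_{ij}\log\frac{\tilde q_{ij}}{q_{ij}}-\tilde q_{ij}+q_{ij}\Big).
\]

\begin{theorem}[Variational principle]\label{thm:var}
Let $\Lambda(dz)=c\,dz$ with $c>0$, and let $E$ be finite.
\begin{enumerate}
\item[a)] For each $i\in E$,
\[
\int_0^\infty e^{-ct}\,\EE\big[\la V,X_t\ra\mid X_0=\delta_i\big]\,dt=\log u(i)
=\max_{\widetilde Q}\ \EE\int_0^\infty e^{-ct}\,(V-J_{\widetilde Q})(\xi_t)\,dt ,
\]
where $\xi$ is the chain with admissible generator $\widetilde Q$ started in $i$. The only generator that attains the maximum for all $i$ is $Q^u$.
\item[b)] If $Q$ is irreducible and reversible with stationary law $\pi$, then $a_i$ is proportional to $\pi_iu(i)^2$, and $a$ is the unique probability vector maximising
\begin{equation}\label{eq:Phi}
\Phi(p):=\la V,p\ra-\frac12\sum_{i\ne j}\big(\sqrt{p_iq_{ij}}-\sqrt{p_jq_{ji}}\big)^2-\frac c2\sum_ip_i\log\frac{p_i}{\pi_i}.
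\end{equation}
\end{enumerate}
\end{theorem}

Without its last term, \eqref{eq:Phi} is the functional of the deterministic theory \cite{BG}. Without its middle term, it is a `free fitness' of the kind known from the regime of rare mutations \cite{Iwa,SH}. Part b) joins the two, at all strengths of mutation, selection, and drift.

These theorems concern uniform $\Lambda$ only. The following result shows that the restriction is inherent in Theorem~\ref{thm:gen}.

\begin{theorem}[Characterisation]\label{thm:char}
Let $\Lambda\ne0$ be arbitrary, and let $X_0$ have a stationary law with $\EE\Var_{X_0}(V)>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $n$, the process $\Pi$ is the neutral $\Lambda$-coalescent.
\item[(ii)] For every $n\ge2$, the depth of the first merger in $\Pi$ is exponentially distributed.
\item[(iii)] $\Lambda(dz)=c\,dz+d\,\delta_1(dz)$ for some $c,d\ge0$.
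\end{enumerate}
The condition on the variance holds if $E$ is finite, $Q$ is irreducible, and $V$ is not constant.
\end{theorem}

For all other $\Lambda$, then, the genealogy under selection is not even a time-homogeneous Markov coalescent. We now illustrate the results for $\Lambda(dz)=c\,dz$ with $c>0$.

In the \emph{two-type case} of \cite{BLW}, where $c=1$, put $u(1)/u(0)=1-p$. Subtracting the equations for $\log u(0)$ and $\log u(1)$ gives
\[
\sigma+\log(1-p)=\theta\nu_1p+\theta\nu_0\frac p{1-p}.
\]
If type $0$ has frequency $x$, then by \eqref{eq:h} the ancestor has type $0$ with probability $\sum_{n\ge0}x(1-x)^np^n$. This recovers the geometric solution of the recursion of \cite{BLW} found in \cite{CM}.

For \emph{completely linked sites}, let $E=E_1\times\dots\times E_\ell$, let the sites mutate independently, and let $V$ be a sum of contributions of single sites. The equation for $\log u_r$ (see \eqref{eq:w} below) is additive, so $u_r$ is the product of the one-site solutions. Theorem~\ref{thm:gen} therefore gives

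\begin{corollary}[No interference]
If $x$ is a product measure, the sites evolve independently given $\Pi$, each with the law it would have if the other sites were absent.
\end{corollary}

For example, start from a population without mutations. Let each of $\ell$ sites mutate irreversibly at rate $\mu/\ell$, changing fitness by $s\in\mathbb R$. The logarithmic ratio $y_r$ of the two one-site weights solves $y'=s-cy-(\mu/\ell)(e^y-1)$ with $y_0=0$. As $\ell\to\infty$, the mutations on the tree converge to a Poisson process with intensity
\[
\mu\exp\big\{s(1-e^{-cr})/c\big\}\qquad\text{at depth }r .
\]
They accumulate on the ancestral line at rate $\mu e^{s/c}$. This is the speed of Muller's ratchet if $s<0$, and the rate of adaptive substitutions if $s>0$. The factor $e^{s/c}$ is known for a single biallelic site \cite{Hal} and from approximate theories of rapid adaptation \cite{MGFD}. Depth-dependent effective mutation rates were proposed as an approximation for strong purifying selection in \cite{ND}.

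For \emph{epistatic landscapes}, let $E=\{0,1\}^\ell$, with each site mutating to $1$ at rate $\theta\nu_1>0$ and to $0$ at rate $\theta\nu_0>0$, where $\nu_0+\nu_1=1$. Give a sequence with $k$ ones the fitness $\ell\rho(k/\ell)$, for a continuous function $\rho$.

\begin{corollary}[Maximum principle with genetic drift]\label{cor:max}
As $\ell\to\infty$, the law of $k/\ell$ under the ancestral distribution concentrates on the set of maximisers in $[0,1]$ of
\[
\rho_c(y):=\rho(y)-\theta\Big(\sqrt{\nu_1(1-y)}-\sqrt{\nu_0y}\Big)^2-\frac c2\Big(y\log\frac y{\nu_1}+(1-y)\log\frac{1-y}{\nu_0}\Big).
\]
\end{corollary}

Setting $c=0$ gives the maximum principle of Hermisson et al.\ \cite{HRWB}. The new term says how drift moves an error threshold. Take $\nu_0=\nu_1=1/2$ and $\rho(y)=\gamma(1-2y)^2/2$. In the expansion of $\rho_c$ in powers of $(1-2y)^2$, the linear coefficient is $(2\gamma-\theta-c)/4$ and all higher ones are negative. Hence the ancestor is concentrated at $y=1/2$ if and only if $\theta+c\ge2\gamma$.

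\section{A logarithmic duality}\label{sec:dual}

We write $\|\cdot\|$ for the supremum norm. In Sections~\ref{sec:pop} and~\ref{sec:log} the mutation kernel $q_t$ may depend on time, as long as $t\mapsto Q_t$ is continuous in operator norm. The ASG is defined as before, and $G_t$ denotes the corresponding operator \eqref{eq:gen}.

\subsection{The population behind the graph}\label{sec:pop}

We need the usual moment duality in the following form, valid for every $\Lambda$. For bounded measurable $F:E^n\to\mathbb R$, define the polynomial $P_F(x):=\la F,x^{\otimes n}\ra$, and put
\begin{equation}\label{eq:RMS}
\begin{gathered}
RP_F:=\sum_{J\subset\{1,\dots,n\},\,|J|\ge2}\lambda_{n,|J|}\,(P_{F_J}-P_F),\qquad
M_tP_F:=\sum_{k=1}^nP_{Q_t^{(k)}F},\\
SP_F(x):=\sum_{k=1}^n\big\la (V(i_k)-V(i_{n+1}))\,F(i_1,\dots,i_n),\,x^{\otimes(n+1)}\big\ra .
\end{gathered}
\end{equation}
Here $F_J$ arises from $F$ by identifying the variables in $J$, and $Q_t^{(k)}$ acts on the $k$th variable. By the binomial theorem, $R+M_t+S$ agrees with \eqref{eq:gen} on the functions $\la f,\cdot\ra^n$, so we denote it by $G_t$ too.

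\begin{lemma}\label{lem:pop}
a) There is a random probability measure $X_t$ such that, for each $n$, the types of a sample taken at time $t$ are distributed as $n$ conditionally independent draws from $X_t$. Its law depends measurably on $x$, and the resulting kernels for consecutive time intervals satisfy the Chapman--Kolmogorov equation.

b) For every $F$, $\ \frac d{dt}\EE P_F(X_t)=\EE\,G_tP_F(X_t)$.
\end{lemma}

\begin{proof}
a) The ASG is exchangeable, and the potential ancestors of a subsample form an ASG. De Finetti's theorem gives $X_t$. Its moments are mixtures of polynomials in $x$, hence measurable. Let $s<t$, and condition on the part of the graph between times $s$ and $t$. If it has $b$ lines at time $s$, the earlier part is an independent ASG started from $b$ lines. The types of these lines are thus draws from a copy of $X_s$ that is independent of the later part. This is the Chapman--Kolmogorov equation.

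b) Sample at time $t+\delta$. The probability that the graph has two or more events (mergers, mutations, branchings) in $[t,t+\delta]$ is $O(\delta^2)$. A single merger or mutation gives the terms $R$ and $M_t$. A branching of line $k$ replaces $F$ by
\[
\chi(i_{n+1})F(i_1,\dots,i_{k-1},i_{n+1},i_{k+1},\dots,i_n)+(1-\chi(i_{n+1}))F(i_1,\dots,i_n).
\]
Exchanging $i_k$ and $i_{n+1}$ in the first summand shows that these events give the term $S$. By a), $\EE P_F(X_{t+\delta})=\EE P_F(X_t)+\delta\,\EE\,G_tP_F(X_t)+o(\delta)$, locally uniformly in $t$. In particular, the expectations of all polynomials are continuous in $t$, and the claim follows.
\end{proof}

\subsection{The flow of weights}

\begin{lemma}\label{lem:flow}
For each initial weight $f$, equation \eqref{eq:flow} has a unique solution $(U_rf)_{r\ge0}$ in the weights. For any two weights,
\begin{equation}\label{eq:contr}
\|\log U_rf-\log U_r\tilde f\|\le e^{-cr}\|\log f-\log\tilde f\| .
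\end{equation}
If $c>0$, then \eqref{eq:u} has a unique solution $u$, and $\|\log u_r-\log u\|\le e^{-cr}\|\log u\|$.
\end{lemma}

\begin{proof}
For $w_r=\log U_rf$ the equation reads
\begin{equation}\label{eq:w}
\partial_rw=V-cw+H(w),\qquad H(w)(i):=\int\big(e^{w(j)-w(i)}-1\big)\,q(i,dj).
\end{equation}
The right-hand side is locally Lipschitz on the bounded measurable functions. Moreover, $H(w)-H(\tilde w)=A(w-\tilde w)$, where $A$ is the bounded Markov generator with jump kernel
\[
q(i,dj)\int_0^1e^{w^s(j)-w^s(i)}\,ds,\qquad w^s:=sw+(1-s)\tilde w .
\]
A linear equation $\partial_rv=A_rv$ with such generators is solved by Markov operators, which do not increase the norm. Taking $\tilde w=0$, we get $\|w_r\|\le\|w_0\|+r\|V\|$, so solutions are global. Taking for $\tilde w$ a second solution, we get \eqref{eq:contr}.

For $c>0$, the maps $U_r$, $r>0$, are commuting strict contractions of a complete metric space. They have a unique common fixed point, and common fixed points are precisely the solutions of \eqref{eq:u}.
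\end{proof}

\subsection{The duality relation}\label{sec:log}

A \emph{backward solution} for $(q_t,V)$ is a curve of weights $(f_t)_{0\le t\le T}$, continuously differentiable in norm, with
\[
-\partial_tf_t=Q_tf_t+Vf_t-cf_t\log f_t .
\]

\begin{proposition}\label{prop:dual}
Let $\Lambda(dz)=c\,dz$ and $X_0=x$. Every backward solution satisfies
\begin{equation}\label{eq:one}
\frac d{dt}\,\EE\log\la f_t,X_t\ra=c\,\EE\log\la f_t,X_t\ra-\EE\la V,X_t\ra .
\end{equation}
Consequently, for any two backward solutions $f$ and $g$,
\begin{equation}\label{eq:two}
\EE\log\frac{\la f_T,X_T\ra}{\la g_T,X_T\ra}=e^{cT}\log\frac{\la f_0,x\ra}{\la g_0,x\ra}.
\end{equation}
\end{proposition}

\begin{proof}
For $W>0$,
\[
\int_0^1\big[\log(1+z(W-1))-z(W-1)\big]\frac{dz}{z^2}=W-1-W\log W ,
\]
since both sides vanish at $W=1$ and have derivative $-\log W$. Let $f$ be a weight and $y$ a probability measure. Insert $W=f(i)/\la f,y\ra$ and integrate with respect to $y(di)$. The terms linear in $W-1$ drop out, and \eqref{eq:gen} becomes
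\[
G_t\log\la f,\cdot\ra\,(y)=\frac{\la Q_tf+Vf-cf\log f,\,y\ra}{\la f,y\ra}+c\log\la f,y\ra-\la V,y\ra .
\]
For a backward solution, the fraction is cancelled by the time derivative:
\begin{equation}\label{eq:spacetime}
(\partial_t+G_t)\log\la f_t,y\ra=c\log\la f_t,y\ra-\la V,y\ra .
\end{equation}

It remains to extend Lemma~\ref{lem:pop}\,b) to the logarithm. Choose $\varepsilon>0$ and $\beta\in(0,1)$ such that $b_t:=1-\varepsilon f_t$ takes values in $[0,\beta]$ for all $t$. Then
\[
\log\la f_t,y\ra=-\log\varepsilon-\sum_{n\ge1}\frac1n\la b_t,y\ra^n .
\]
The lemma and the chain rule give $\frac d{dt}\EE\la b_t,X_t\ra^n=\EE[(\partial_t+G_t)\la b_t,\cdot\ra^n(X_t)]$. By \eqref{eq:gen} and Taylor's formula, the integrand is $O(n^2\beta^n)$, uniformly in $t$ and the state. We may therefore differentiate the series term by term. The series may also be summed under $G_t$, because it converges in $C^2[0,\beta]$ and \eqref{eq:gen} is continuous in $\varphi\in C^2$. Hence \eqref{eq:spacetime} implies \eqref{eq:one}. Subtracting \eqref{eq:one} for $g$ from \eqref{eq:one} for $f$ removes the mean fitness and gives \eqref{eq:two}.
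\end{proof}

\section{An application to the ancestral selection graph}\label{sec:apply}

Throughout this section, $\Lambda(dz)=c\,dz$.

\subsection{Removing selection}

We first show that the population becomes neutral when its members are counted with suitable weights.

\begin{proposition}\label{prop:neutral}
Let $g$ be a backward solution for $(q,V)$. Let $X$ be the population with parameters $(q,V)$ started in $x$. Let $Y$ be the population with fitness $0$ and mutation kernel $q^{g_t}$ at time $t$, started in $x^{g_0}$. Then $(X_T)^{g_T}$ and $Y_T$ have the same law.
\end{proposition}

\begin{proof}
Fix a weight $k$. Put $f_t:=U_{T-t}(kg_T)$ and $k_t:=f_t/g_t$, so that $k_T=k$. We have
\[
\frac{Qf_t}{f_t}(i)-\frac{Qg_t}{g_t}(i)=\int\frac{g_t(j)}{g_t(i)}\Big(\frac{k_t(j)}{k_t(i)}-1\Big)q(i,dj)=\frac{Q^{g_t}k_t}{k_t}(i).
\]
On subtracting the equations for $\log f_t$ and $\log g_t$, the function $V$ cancels, and we obtain
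\[
-\partial_tk_t=Q^{g_t}k_t-ck_t\log k_t .
\]
Thus $(k_t)$ is a backward solution for $(q^{g_t},0)$, and so is the constant $1$. Applying \eqref{eq:two} first to $Y$ and then to $X$ gives
\[
\EE\log\la k,Y_T\ra=e^{cT}\log\la k_0,x^{g_0}\ra=e^{cT}\log\frac{\la f_0,x\ra}{\la g_0,x\ra}=\EE\log\la k,(X_T)^{g_T}\ra .
\]
Now take $k=1+\varepsilon\phi$, with $\phi$ bounded and $|\varepsilon|$ small, and compare the power series in $\varepsilon$. The bounded random variables $\la\phi,Y_T\ra$ and $\la\phi,(X_T)^{g_T}\ra$ have the same moments, hence the same law. As $\phi$ is arbitrary, the two random measures have the same law.
\end{proof}

Since the type space is general, the genealogy can be written into the types.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $g_t:=u_{T-t}$. The construction in the theorem is the typed genealogy of the neutral model $Y$ of Proposition~\ref{prop:neutral}, whose ASG has no branchings.

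Fix $0=t_0<t_1<\dots<t_m<t_{m+1}=T$. In both models, let every line of the graph make an entry in a record at each time $t_j$, $j\le m$. The entry consists of its current type and a new, independent label, uniform on $[0,1]$. Records are inherited from the parent. They do not mutate, and they affect neither fitness nor mutation. Between $t_j$ and $t_{j+1}$ we then have a model of the same kind on the type space
\[
\widehat E_j:=E\times(E\times[0,1])^{j+1},
\]
with mutation and selection acting through the first coordinate. As a function of that coordinate, $g$ is still a backward solution for $(q,V)$.

Let $A_j$ be the map on probability measures that describes making the entry at time $t_j$. Conditioning at the times $t_j$ as in Lemma~\ref{lem:pop}\,a), we see that the extended types of the sample are conditionally independent draws from a random measure $\widehat X_T$. This measure is obtained from $x$ by applying, for $j=0,\dots,m$, first $A_j$ and then the transition kernel of the interval $[t_j,t_{j+1}]$. The neutral model gives $\widehat Y_T$ in the same way, starting from $x^{g_0}$.

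An entry leaves the first coordinate unchanged, so $(A_jy)^{g_{t_j}}=A_j(y^{g_{t_j}})$ for all $y$. Therefore the relation
\[
(\widehat X_t)^{g_t}\overset{d}{=}\widehat Y_t ,
\]
which holds initially, is preserved by each $A_j$. By Proposition~\ref{prop:neutral}, it is also preserved from the beginning to the end of each interval. Since $g_T=1$, we conclude that $\widehat X_T$ and $\widehat Y_T$ have the same law. Hence so do the extended types of the two samples.

The record of individual $k$ contains $I^k_{t_0},\dots,I^k_{t_m}$. Almost surely, two individuals carry the same $j$th label if and only if they lie in the same block of $\Pi_{T-t_j}$. The two typed genealogies thus have the same finite-dimensional distributions, and these determine their laws.
\end{proof}

\subsection{The line of the common ancestor}

\begin{proof}[Proof of Theorem~\ref{thm:anc}]
The weight $u$ is provided by Lemma~\ref{lem:flow}.

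a) By Theorem~\ref{thm:gen}, each pair of ancestral lines merges at rate $c$. So the lines coincide on $[0,t_0]$ with probability at least $1-\binom n2e^{-c(T-t_0)}$. The process $I^1$ is Markov with initial law $x^{u_T}$ and jump kernel $q^{u_{T-t}}$ at time $t$. By Lemma~\ref{lem:flow}, these differ from $x^u$ and $q^u$ by $O(e^{-c(T-t_0)})$ in total variation, uniformly in the state and in $t\le t_0$. Couple the initial states and the jumps. The two processes then agree on $[0,t_0]$ with probability tending to one.

b) Let $K_{r',r}$ be the transition matrix of step 3 from depth $r'$ to depth $r\le r'$. The functions $\log u_r$ are uniformly bounded, so the rates $q^{u_r}_{ij}$ lie between two fixed positive multiples of $q_{ij}$. By irreducibility, all entries of $K_{r+1,r}$ exceed some $\delta>0$ that does not depend on $r$. Hence the set of all vectors $pK_{r',r}$, with $p$ a probability vector, has total variation diameter at most $(1-\delta)^{\lfloor r'-r\rfloor}$. These compact sets decrease in $r'$, so they shrink to a point $a_r$. The family $(a_r)$ is the unique one with $a_{r'}K_{r',r}=a_r$ for all $r\le r'$, which is the stated differential equation.

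For fixed $m\in\mathbb N$, we have $K_{r+m,r}\to e^{mQ^u}$ as $r\to\infty$, and so $aK_{r+m,r}\to a$. Since $a_r$ is within $(1-\delta)^m$ of $aK_{r+m,r}$, it follows that $a_r\to a$.

The coalescent has a root at a finite depth $\tau$. Given the tree, and on $\{\tau\le T\}$, the type of the root has law $x^{u_T}K_{T,\tau}$. This tends to $a_\tau$ as $T\to\infty$, uniformly in $x$. The typed genealogy below the root therefore converges to the one described, uniformly in $x$. In particular, all moments of $X_T$ converge to limits that do not depend on $x$. The semigroup of $X$ is Feller, because its moments are uniform limits of polynomials in $x$. So the limit law is stationary, and it is the only stationary law. Starting from it gives the assertion on the equilibrium genealogy.
\end{proof}

\subsection{The variational principle}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
a) The constant curve $f_t=u$ is a backward solution on every interval. Multiply \eqref{eq:one} by $e^{-ct}$ and integrate over $[0,\infty)$. As $\log u$ is bounded, this gives
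\[
\log\la u,x\ra=\int_0^\infty e^{-ct}\,\EE\la V,X_t\ra\,dt ,
\]
and hence the first equality. For the second, let $w=\log u$. For $q>0$, $\tilde q\ge0$, and real $y$,
\[
q(e^y-1)\ge\tilde qy-\big(\tilde q\log(\tilde q/q)-\tilde q+q\big),
\]
with equality if and only if $\tilde q=qe^y$. Use this with $y=w(j)-w(i)$ in the identity $cw=V+H(w)$. We obtain $(c-\widetilde Q)w=V-J_{\widetilde Q}+\eta$, where $\eta\ge0$, and $\eta=0$ if and only if $\widetilde Q=Q^u$. The claim follows on applying the resolvent $(c-\widetilde Q)^{-1}$, which is positive and injective.

b) Put $Z:=\sum_i\pi_iu(i)^2$. The vector $(\pi_iu(i)^2/Z)_i$ is in detailed balance for $Q^u$, so it equals $a$. By the inequality of arithmetic and geometric means,
\[
2\sqrt{p_iq_{ij}\,p_jq_{ji}}\le p_iq_{ij}\frac{u(j)}{u(i)}+p_jq_{ji}\frac{u(i)}{u(j)},
\]
with equality for $p=a$. So the middle term of \eqref{eq:Phi}, including its sign, is at most $\la Qu/u,p\ra$. With \eqref{eq:u} we get
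\[
\Phi(p)\le c\la\log u,p\ra-\frac c2\sum_ip_i\log\frac{p_i}{\pi_i}=\frac c2\log Z-\frac c2\sum_ip_i\log\frac{p_i}{a_i},
\]
with equality for $p=a$. The last sum is positive unless $p=a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
We may take the number $k$ of ones as the type. Then $q_{k,k+1}=\theta\nu_1(\ell-k)$, $q_{k,k-1}=\theta\nu_0k$, and $\pi$ is binomial with parameters $\ell$ and $\nu_1$. Put $b_k:=\theta\sqrt{\nu_0\nu_1(\ell-k)(k+1)}$ for $-1\le k\le\ell$. The mutation term subtracted in \eqref{eq:Phi} equals
\[
\sum_{k=0}^\ell p_k\,(q_{k,k+1}+q_{k,k-1}-b_k-b_{k-1})+\sum_{k=0}^{\ell-1}b_k\big(\sqrt{p_k}-\sqrt{p_{k+1}}\big)^2 .
\]
With $y=k/\ell$, the bracket in the first sum is $\ell\theta(\sqrt{\nu_1(1-y)}-\sqrt{\nu_0y})^2+O(\sqrt\ell)$, uniformly in $k$. Stirling's formula for $\pi_k$ and the bound $|\sum_kp_k\log p_k|\le\log(\ell+1)$ now give
\[
\Phi(p)=\ell\sum_kp_k\,\rho_c(k/\ell)-\sum_kb_k\big(\sqrt{p_k}-\sqrt{p_{k+1}}\big)^2+O(\sqrt\ell),
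\]
uniformly in $p$. The second sum is non-negative. It is $O(\sqrt\ell)$ if $p$ is uniform on $\lceil\sqrt\ell\rceil$ consecutive classes. Place these classes at a maximiser of $\rho_c$ and use $\Phi(a)\ge\Phi(p)$. This shows that $\sum_ka_k\rho_c(k/\ell)\to\max\rho_c$, which implies the claim because $\rho_c$ is continuous.
\end{proof}

\section{General reproduction measures}\label{sec:other}

For general $\Lambda$, selection first affects the merger times at third order in time. The coefficient is the product of the fitness variance and a quantity that depends only on $n$ and $\Lambda$. Define
\begin{equation}\label{eq:kappa}
\kappa_n:=n\lambda_{n+2,3}-\lambda_{n+2,2}=-\int_{[0,1]}\frac d{dz}\big[z(1-z)^n\big]\,\Lambda(dz),\qquad n\ge2 .
\end{equation}

\begin{proposition}\label{prop:exp}
For every $n\ge2$, as $T\to0$ and uniformly in $x$,
\[
\PP(\Pi_T\text{ has $n$ blocks})=e^{-\lambda_nT}\Big(1+\frac{n(n-1)}6\,\kappa_n\Var_x(V)\,T^3+O(T^4)\Big).
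\]
\end{proposition}

\begin{proof}
Give the lines at time $0$ independent uniform labels, so that the initial state is $\hat x:=x\otimes\mathrm{Leb}$ on $E\times[0,1]$. For a state $y$, let $\mathbf E_y$ refer to independent draws from $y$, with types $i_1,i_2,\dots$ Let $\mathbf 1_n$ indicate that the first $n$ labels are distinct. For bounded $\phi$ on $E$, define the polynomials
\[
D(y):=\mathbf E_y[\mathbf 1_n],\qquad D^\phi(y):=\mathbf E_y\big[\mathbf 1_n\,(\phi(i_1)-\phi(i_{n+1}))\big].
\]
The probability in question is $\EE D(X_T)$. By Lemma~\ref{lem:pop}\,b), the $k$th derivative of $e^{\lambda_nT}\EE D(X_T)$ is $e^{\lambda_nT}\EE[(G+\lambda_n)^kD(X_T)]$. For $k=4$ this is bounded for $T\le1$, uniformly in $x$. It remains to compute $(G+\lambda_n)^kD(\hat x)$ for $k\le3$.

From \eqref{eq:RMS} we read off
\[
RD=-\lambda_nD,\quad MD=0,\quad SD=nD^V,\quad RD^\phi=-\lambda_{n+1}D^\phi,\quad MD^\phi=D^{Q\phi}.
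\]
For the fourth identity, note that identifying two of the first $n$ variables makes $\mathbf 1_n$ vanish. Identifying variable $n+1$ with variable $k\le n$ gives $\mathbf E_y[\mathbf 1_n(\phi(i_1)-\phi(i_k))]$, which is zero by symmetry. Thus
\[
(G+\lambda_n)D=nD^V,\qquad (G+\lambda_n)D^\phi=(\lambda_n-\lambda_{n+1})D^\phi+D^{Q\phi}+SD^\phi .
\]
The operators $M$ and $S$ neither change labels nor identify variables. When any product of them is applied to $D^\phi$ and evaluated at $\hat x$, the factor $\mathbf 1_n$ may therefore be omitted. The result is zero, since $D^\phi$ without this factor is the zero polynomial. It follows that
\[
(G+\lambda_n)D(\hat x)=(G+\lambda_n)^2D(\hat x)=0,\qquad (G+\lambda_n)^3D(\hat x)=n\,RSD^V(\hat x).
\]

Write $V_k:=V(i_k)$. Then
\[
SD^V(y)=\mathbf E_y\Big[\mathbf 1_n\,(V_1-V_{n+1})\Big(\sum_{k=1}^{n+1}V_k-(n+1)V_{n+2}\Big)\Big].
\]
Let $\alpha_k$ and $\beta_k$ be the coefficients of $V_k$ in the two brackets. Both sets of coefficients sum to zero, so we may centre $V$. Also $\sum_k\alpha_k\beta_k=0$. Identify the variables in a set $J\subset\{1,\dots,n+2\}$ and evaluate at $\hat x$. The result is zero if $J$ contains two indices $\le n$. Otherwise it is $\Var_x(V)$ times $\sum_{k,l\in J,\,k\ne l}\alpha_k\beta_l$. These sums are as follows, where the entries involving $k$ are totals over $k=1,\dots,n$:
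\[
\begin{array}{c|cccc}
J&\{k,n+1\}&\{k,n+2\}&\{n+1,n+2\}&\{k,n+1,n+2\}\\ \hline
\text{sum}&1-n&-(n+1)&n+1&n(n-1)
\end{array}
\]
Since $SD^V(\hat x)=0$, we obtain
\[
RSD^V(\hat x)=\big[(1-n)\lambda_{n+2,2}+n(n-1)\lambda_{n+2,3}\big]\Var_x(V)=(n-1)\kappa_n\Var_x(V).
\]
Taylor's formula completes the proof.
\end{proof}

If $\Lambda$ is the Beta$(2-\alpha,\alpha)$ distribution, then $\kappa_n=(1-\alpha)\,\alpha(\alpha+1)\cdots(\alpha+n-2)/n!$. At small depths, selection therefore makes a merger more likely if $\alpha>1$, in line with the results for the Kingman case in \cite{DGP,HP,Gri}. If $\alpha<1$, it makes a merger \emph{less} likely. The uniform measure, $\alpha=1$, separates the two regimes.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (i) implies (ii). Assume (ii), and average Proposition~\ref{prop:exp} over the stationary law. The term of first order shows that the exponential distribution has parameter $\lambda_n$. The term of third order then gives $\kappa_n=0$, for all $n\ge2$.

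The polynomials $z(1-z)^n$, $n\ge2$, span the space of polynomials $P$ with $P(0)=P(1)=P'(1)=0$. By \eqref{eq:kappa}, $\Lambda$ thus annihilates every polynomial $\psi$ with $\int_0^1\psi(z)\,dz=0$ and $\psi(1)=0$. As a linear functional on polynomials, $\Lambda$ is therefore a linear combination of Lebesgue measure and $\delta_1$. By Weierstrass' theorem this identity holds for the measures themselves. The coefficients are non-negative, since the two measures are mutually singular. This is (iii).

Assume (iii), and fix $T$. The atom at $1$ produces, at the points of an independent Poisson process of rate $d$, mergers of all lines of the graph. If there is no such point up to depth $T$, Theorem~\ref{thm:gen} applies directly. Otherwise, condition on the depth $r$ of the first point. Up to that depth the graph is the ASG for $c\,dz$. Its lines at depth $r$ all receive the same type $i$, which is independent of this part of the graph. By Theorem~\ref{thm:gen} with $x=\delta_i$, the process $\Pi$ is the coalescent for $c\,dz$ before depth $r$. At depth $r$ all its blocks merge. This is the $\Lambda$-coalescent, so (i) holds.

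Finally, let $E$ be finite, $Q$ irreducible, and $V$ not constant. With positive probability, two sampled lines neither merge nor branch during one unit of time, and mutate to types of different fitness. By Lemma~\ref{lem:pop}\,a) and stationarity, $\EE\Var_{X_0}(V)=\EE\Var_{X_1}(V)>0$.
\end{proof}

\end{document}
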